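# Nonexistence of pure multi-solitons in Hertzian chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the chain of beads without precompression,
$$\ddot q_n=(q_{n-1}-q_n)_+^p-(q_n-q_{n+1})_+^p,\qquad n\in\mathbb Z,\quad p>1.$$
Simulations and experiments indicate that its solitary waves collide inelastically. We prove that a solution which converges sufficiently fast to a sum of solitary waves in both time directions is a single solitary wave. This holds for every $p>1$, any number of waves and arbitrary distinct speeds. For overtaking collisions, no rate of convergence is needed as $t\to+\infty$. The obstruction is a recoil of definite sign: the beads lying beyond a distant site $n$, behind the incoming waves, acquire an outward momentum of at least $\exp(-Cp^{\kappa|n|})$. The exponent $\kappa\in(0,1)$ is explicit and sharp.

## 1. Introduction and Main Results

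This paper is about collisions of solitary waves in the lattice
$$\ddot q_n=F(q_{n-1}-q_n)-F(q_n-q_{n+1}),\qquad F(s):=s_+^p,\quad p>1,\quad n\in\mathbb Z. \tag{1.1}$$
It describes identical beads which just touch at rest, and $q_n$ is the displacement of the $n$-th bead. Hertz's law for elastic spheres is the case $p=3/2$. Since $F'(0)=0$, the chain carries no linear waves.

Nesterenko [16] discovered that (1.1) supports solitary waves. Their existence follows from the theorem of Friesecke and Wattis [3], as shown by MacKay [7]. English and Pego [2] established their doubly exponential decay, and Stefanov and Kevrekidis [20] constructed bell-shaped profiles.

Manciu, Sen and Hurd [8] found numerically that two such waves are altered when they cross, and that a hierarchy of small *secondary waves* appears. The phenomenon was studied further by Ávalos and Sen [1] and observed in the laboratory by Santibanez et al. [17]; see the survey [18]. Shen, Kevrekidis, Sen and Hoffman [19, Section IV] list the analytical understanding of these collisions as an open problem. We know of no proof of inelasticity for (1.1), for any exponent or any speeds.

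For Fermi–Pasta–Ulam lattices with a positive speed of sound, Hoffman and Wayne [4, 5] and Mizumachi [14] studied multi-solitons of small amplitude, using the KdV limit. This regime is absent from (1.1), where all amplitudes are equivalent by scaling.

Rigorous proofs of inelasticity began with the work of Martel and Merle [10, 11] on the quartic gKdV equation, for very different or nearly equal speeds. In [12] they treated an explicit range of speeds by examining the solution far from the solitons, and Liu and Yang [6] recently covered all pairs of speeds. These last two works compare exponential tails, which have no counterpart in (1.1).

### Setting

In the variables $r_n=q_{n-1}-q_n$ and $v_n=\dot q_n$, the equation reads
$$\dot r_n=v_{n-1}-v_n,\qquad \dot v_n=F(r_n)-F(r_{n+1}). \tag{1.2}$$
We consider solutions $u=(r,v)$ with values in $\ell^2$. They conserve the energy $\sum_n e_n$, where
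$$e_n:=\tfrac12v_n^2+\tfrac1{p+1}(r_n)_+^{p+1}.$$
Hence $F(r_n)\le C|r_n|$, so solutions are global, and data in $\ell^1$ remain in $\ell^1$. For such data, the momentum to the left of a site is monotone:
$$P_n(t):=\sum_{k<n}v_k(t),\qquad \dot P_n=-F(r_n)\le0. \tag{1.3}$$

By [20, Theorem 1], there is a smooth, positive, even function $R$, nonincreasing on $[0,\infty)$ and tending to zero at infinity, such that
$$R=\Lambda*R^p,\qquad \Lambda(x):=(1-|x|)_+. \tag{1.4}$$
We fix any such function and put $V(x):=\int_x^{x+1}R^p$. For $c\ne0$ and $y\in\mathbb R$, the *solitary wave*
$$u_{c,y}(t)_n:=|c|^{\frac2{p-1}}\big(R(n-ct-y),\ cV(n-ct-y)\big)$$
solves (1.2). The equation is invariant under the reflection $(r_n,v_n)\mapsto(r_{1-n},-v_{-n})$ and under the time reversal $(r,v)(t)\mapsto(r,-v)(-t)$. Each of them turns a wave of speed $c$ into a wave of speed $-c$.

### Multi-solitons

A solution is an *incoming $N$-soliton* if there are nonzero speeds $c_1>\dots>c_N$ and shifts $y_1,\dots,y_N$ such that, as $t\to-\infty$,
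$$\Big\|u(t)-\sum_{j=1}^Nu_{c_j,y_j}(t)\Big\|_{\ell^2}=O(e^{-\omega|t|})\quad\text{for some }\ \omega>\omega_0:=2\sqrt p\,R(0)^{\frac{p-1}2}\max_j|c_j|. \tag{1.5}$$
It is an *outgoing $N$-soliton* if the same holds as $t\to+\infty$. The interaction between distant waves is doubly exponentially small, so such solutions are easy to construct.

**Theorem 1.1** (Existence and uniqueness). *For all nonzero speeds $c_1>\dots>c_N$ and all shifts $y_j$, there is exactly one incoming $N$-soliton. It takes values in $\ell^1$, and it satisfies (1.5) in $\ell^1$ for every $\omega>0$.*

### Main results

Our first result excludes elastic collisions of every kind, head-on or overtaking. The outgoing waves may differ from the incoming ones in number and in speed.

**Theorem 1.2** (Nonexistence of pure multi-solitons). *Let $p>1$ and $N,M\ge1$. If $u$ is both an incoming $N$-soliton and an outgoing $M$-soliton, then $N=M=1$ and $u$ is a solitary wave.*

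The second result makes no assumption on the behavior as $t\to+\infty$.

**Theorem 1.3** (Energy is left behind). *Let $p>1$, and let $u$ be an incoming $N$-soliton with $N\ge2$ and $c_1>0$. For every $\beta>0$,*
$$\limsup_{t\to+\infty}\ \sum_{n\le\beta t}e_n(t)>0.$$

Suppose, for instance, that all incoming waves move to the right. Then $u(t)$ does not converge in $\ell^2$ as $t\to+\infty$, at any rate, to a finite sum of right-moving solitary waves. This remains true if their shifts are allowed to be $o(t)$.

Both theorems follow from an estimate on the momentum (1.3). Let $N\ge2$ and $c_1>0$. Denote by $J$ the number of positive speeds, and let $K:=\min(J,N-1)$. Define
$$\theta_j:=\frac2{c_j-c_{j+1}}\quad(j<N),\qquad \tau_K:=\theta_K,\qquad \tau_j:=\max\Big(\theta_j,\frac{c_{j+1}\tau_{j+1}+2}{c_j}\Big)\quad(j<K), \tag{1.6}$$
and put $\xi_j:=c_j\tau_j+1$ and $\kappa:=1/\xi_1\in(0,1)$. For two waves, $\kappa=(c_1-c_2)/(3c_1-c_2)$.

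**Theorem 1.4** (Recoil). *Let $u$ be as in Theorem 1.3. There are $C,\gamma,T,n_0>0$ such that, for all $n\le-n_0$,*
$$P_n(t)\le-\exp\big(-Cp^{\kappa|n|}\big)\quad\text{for all }t\ge-T, \tag{1.7}$$
*while $|P_n(-T)|\le C\exp(-\gamma p^{\kappa|n|})$.*

**Remark 1.1** (Reflection at a wall). A solution on $n\ge1$ with $v_0\equiv0$ extends by reflection to a solution of (1.2). Theorem 1.2 therefore shows that a solitary wave hitting a fixed bead never returns as a solitary wave, or as a finite train of them, in the sense of (1.5).

**Remark 1.2** (What is not proved). We use no stability property of the solitary waves, and we do not prove that mere convergence in $\ell^2$ implies the rate in (1.5). Thus the rate is always assumed as $t\to-\infty$. It is also assumed as $t\to+\infty$, except for the outcomes excluded by Theorem 1.3 and its mirror image. Nor do we prove that the recoil organizes itself into secondary waves.

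### Ideas of the proof

Write $r$ as the sum of the right-moving waves plus a second difference $\Delta W$. Then
$$\ddot W_n=a_n(W_{n+1}-2W_n+W_{n-1})+S_n,$$
where $a_n>0$, and $S_n\ge0$ because $F$ is superadditive. Only the term $-2a_nW_n$ can destroy the positivity of $W$.

Away from the waves this term is harmless, since $a_n$ is very small. Inside a wave, $a_n$ has order one. However, a signal which enters a wave from the front has first been multiplied by coefficients that grow extremely fast in time. It inherits this growth, which forces $W_n\ll W_{n+1}$ throughout the wave. So the signal keeps its sign, and no spectral information is needed.

A signal of size about $\exp(-p^h)$ is created when two waves are $2h$ sites apart. It crosses the left one and is deposited $h$ sites behind it. There it waits for the next wave, which carries it further to the left. The recursion (1.6) describes this relay: the signal crosses wave $j$ at time $-\tau_jh$ and is left at the site $-\xi_jh$. This leads to (1.7).

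By time reversal, an outgoing multi-soliton containing a left-moving wave has $P_n(0)>0$ for very negative $n$, which is incompatible with (1.7). Contradictions based on a correction that has opposite signs for incoming and outgoing solutions are due to Martel and Merle [11]; Muñoz [15] used one for solitons in slowly varying media. Looking for the obstruction in the far field is an idea of [12].

Section 2 contains estimates on the profile. In Section 3 we prove Theorem 1.1, together with a pointwise bound on the error. Section 4 shows that signals cross the waves with their sign, and Section 5 follows the relay. The main theorems are deduced in Section 6.

**Notation.** We write $\Delta z_n=z_{n+1}-2z_n+z_{n-1}$. The letters $C$ and $\gamma$ stand for positive constants whose values may vary. They may depend on $p$, $R$, the speeds and the shifts.

## 2. Preliminaries

### 2.1. A lower bound

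**Lemma 2.1.** *Let $Y_n\in C^2([t_0,t_0+1])$, $n\in\mathbb Z$, be nonnegative and nondecreasing, with $\ddot Y_n=F(\Delta Y_n)$. If $Y_m(t_0)\ge\varepsilon>0$, then*
$$Y_n(t_0+1)\ge\exp\big(-C(p,\varepsilon)\,p^{|n-m|}\big)\quad\text{for all }n.$$

*Proof.* By symmetry it suffices to treat $n\ge m$. Let $t_k=t_0+1-2^{-k}$ and $\eta_k=\min(1,Y_{m+k}(t_k))$. Let $k\ge1$. Either $Y_{m+k}(t_k)\ge\eta_{k-1}/4$, or $\Delta Y_{m+k}\ge\eta_{k-1}/2$ on $[t_{k-1},t_k]$. In the second case we integrate the equation twice. In both cases,
$$\eta_k\ge2^{-2k-1-p}\,\eta_{k-1}^p.$$
Hence $p^{-k}\log\eta_k\ge\log\eta_0-C$. ∎

### 2.2. Tails of the solitary wave

**Lemma 2.2.** *For all $x\in\mathbb R$,*
$$R(x)\ge\exp(-Cp^{|x|}),\qquad R(x)+|R'(x)|+V(x)\le C\exp(-\gamma p^{|x|}). \tag{2.1}$$
*Moreover, for all large $x$,*
$$-R'(x)/R(x)\ge\gamma p^x. \tag{2.2}$$

*Proof.* Fix $x_0\ge1$ with $R(x_0)^{p-1}\le1/2$. As in [2], equation (1.4) gives $R(x)\le R(x-1)^p$ for $x\ge1$, so $R(x_0+k)\le R(x_0)^{p^k}$. Since $R(x)=\int_{x-1}^xV$ and $R'(x)=V(x)-V(x-1)$, the upper bounds follow.

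Let $X(x):=\int_x^\infty(s-x)R^p(s)\,ds$. Then $X''=R^p$ and $X(x+1)-2X(x)+X(x-1)=R(x)$. Lemma 2.1, applied to $Y_n(t)=X(n-t)$, gives $X(x)\ge\exp(-Cp^x)$ for $x\ge0$. For such $x$ we also have $X(x)\le R(x)\int_0^\infty sR^{p-1}(s)\,ds$. This proves the lower bound.

For $x\ge x_0$, we have $V(x-1)\ge R(x)$ and $V(x)\le R(x)^p\le R(x)/2$. Thus $-R'/R\ge1/2$ on $[x_0,\infty)$. Differentiating (1.4),
$$-R'=p\,\Lambda*\big(R^p\cdot(-R'/R)\big).$$
By induction, $-R'/R\ge p^k/2$ on $[x_0+k,\infty)$. ∎

Write $u_{c_j,y_j}=(r^j,v^j)$, and set
$$Y^j_n(t):=\int_{-\infty}^t(t-s)F(r^j_n(s))\,ds=|c_j|^{\frac2{p-1}}X\big(\operatorname{sgn}(c_j)(n-c_jt-y_j)\big).$$
Then $\Delta Y^j=r^j$. Ahead of the wave,
$$0\le Y^j_n,\ \dot Y^j_n\le C\exp(-\gamma p^d)\qquad\text{if }\ d:=\operatorname{sgn}(c_j)(n-c_jt)\ge0. \tag{2.3}$$

Finally, for $s_1,s_2,\dots$ in a bounded subset of $[0,\infty)$, finite in number, and for any indices $i\ne j$,
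$$(2^p-2)\min(s_i,s_j)^p\le F\Big(\sum_ls_l\Big)-\sum_lF(s_l)\le C\sum_{l\ne i}s_l. \tag{2.4}$$
The first inequality holds because the middle term is nondecreasing in each variable. The second holds because $F$ is locally Lipschitz.

## 3. Construction of the incoming multi-solitons

In Sections 3–5 we assume $N\ge2$ and $c_1>0$, unless otherwise stated. For $t<0$ the waves are ordered as $c_1t<\dots<c_Nt$.

### 3.1. The size of the error

Let $\theta_*:=\max_j\theta_j$. By (1.6),
$$\theta_j\le\tau_j\le\theta_*\quad(j\le K),\qquad \xi_j\ge\xi_{j+1}+2\quad(j<K). \tag{3.1}$$
For $x\in\mathbb R$ and $t<0$, define
$$\phi_j(x,t):=\max\Big(\frac{|t|}{\tau_j},-\frac x{\xi_j}\Big),\qquad \phi_*(x,t):=\max\Big(\frac{|t|}{\theta_*},\ c_{J+1}t-x\Big),$$
$$\phi:=\min(\phi_1,\dots,\phi_K,\phi_*),$$
where $\phi_*$ is omitted if $J=N$. The function $\phi$ is nonincreasing in $x$ and in $t$, it is $1$-Lipschitz in $x$, and $\phi\ge|t|/\theta_*$.

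**Lemma 3.1.** *The following hold for all sufficiently negative $t$.*

(a) *If $n$ is within distance $h$ of two of the points $c_jt$, then $\phi(n,t)\le h$.*

(b) *If $\phi(n,t)>\phi(n+1,t)=:h$, then $|n-c_it|\ge h-1$ for all $i$.*

*Proof.* (a) We may take the two indices to be $i$ and $i+1$. Then $|t|\le\theta_ih$ and $n\ge c_it-h$. If $i\le K$, this gives $\phi_i(n,t)\le h$. If $i>K$, then $i\ge J+1$, and it gives $\phi_*(n,t)\le h$.

(b) Note that $h\ge|t|/\theta_*$ is large. Suppose first that $\phi_j(n+1,t)=h$ for some $j\le K$. Since $\phi_j(n,t)>h$, we have $|t|\le\tau_jh$ and $n<-\xi_jh\le n+1$. For $i\ge j$,
$$c_it\ge-c_j\tau_jh>n+h.$$
If $j\ge2$, then $n\ge-\xi_{j-1}h$ by (3.1), so $\phi_{j-1}(n,t)>h$ forces $|t|>\tau_{j-1}h$. Hence, for $i<j$,
$$c_it<-(\xi_{j-1}-1)h\le-\xi_jh-h\le n+1-h.$$

In the remaining case, $\phi_*(n+1,t)=h$ and $K=J$. Then $n<c_{J+1}t-h\le n+1$, which settles the indices $i>J$. Moreover $n\ge-h-1\ge-\xi_Jh$, so $\phi_J(n,t)>h$ forces $|t|>\theta_Jh$. Therefore $c_Jt<c_{J+1}t-2h\le n+1-h$. ∎

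Let $\hat r:=\sum_{j=1}^Nr^j$ and $\hat v:=\sum_{j=1}^Nv^j$.

**Proposition 3.2.** *There is $\nu>0$ with the following property. For every large $\omega$ there are $T>0$ and a solution $w$ on $(-\infty,-T]$ of*
$$w_n(t)=\int_{-\infty}^t(t-s)\Big[F(\hat r_n+\Delta w_n)-\sum_{j=1}^NF(r^j_n)\Big](s)\,ds, \tag{3.2}$$
*such that $\|w(t)\|_{\ell^1}+\|\dot w(t)\|_{\ell^1}=O(e^{\omega t})$ and*
$$|w_n(t)|+|\dot w_n(t)|\le C\exp\big(-\nu p^{\phi(n,t)}\big). \tag{3.3}$$

*Proof.* The function $E_n(t):=\exp(-\nu p^{\phi(n,t)})$ is nondecreasing in $n$ and $t$, and $E_{n+1}^p\le E_n$. Fix $\nu$ small. If $E_{n+1}\ne E_n$, then Lemma 3.1(b) and (2.1) give $\hat r_n\le CE_{n+1}$. So, in all cases,
$$\hat r_n^{\,p-1}E_{n+1}\le CE_n.$$
By Lemma 3.1(a), (2.1) and (2.4),
$$0\le\hat S_n:=F(\hat r_n)-\sum_jF(r_n^j)\le C\min(E_n^2,\hat r_n).$$
Given $\omega$, choose $T$ so large that $E_n(t)\le e^{\omega t}$ for all $n$ and all $t\le-T$. Then $\hat S_n\le Ce^{\omega t}\hat r_n^{1/2}$, so $\|\hat S(t)\|_{\ell^1}\le Ce^{\omega t}$.

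Consider the Banach space of continuous $\ell^1$-valued functions with norm $\sup_{t\le-T}e^{-\omega t}\|w(t)\|_{\ell^1}$, and its closed subset defined by $|w_n(t)|\le e^{\omega t}E_n(t)$. On this subset $|\Delta w_n|\le4e^{\omega t}E_{n+1}$. The bracket in (3.2) is therefore bounded by
$$C\big(\hat r_n^{\,p-1}|\Delta w_n|+|\Delta w_n|^p\big)+\hat S_n\le C_1e^{\omega t}E_n(t),$$
with $C_1$ independent of $\omega$. Its Lipschitz constant with respect to $w$ in $\ell^1$ is also independent of $\omega$. Since $E_n$ is nondecreasing in $t$, the double integration gains a factor $\omega^{-2}$ in both estimates.

For large $\omega$, the right side of (3.2) is thus a contraction of the subset into itself. The bounds on $\dot w$ follow by differentiating (3.2). ∎

*Proof of Theorem 1.1.* Existence is trivial for $N=1$. For $N\ge2$ we may assume $c_1>0$, after a reflection. Then
$$r_n=\hat r_n+\Delta w_n,\qquad v_n=\hat v_n+\dot w_n-\dot w_{n+1} \tag{3.4}$$
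solves (1.2) for $t\le-T$, and extends to a global solution.

For uniqueness, with $N\ge1$, let $z$ be the difference of the $r$-components of two solutions satisfying (1.5) with a common $\omega>\omega_0$. Then $\ddot z=\Delta(\alpha z)$, where $\limsup_{t\to-\infty}4\|\alpha(t)\|_{\ell^\infty}\le\omega_0^2$. Integrate twice from $-\infty$. For large $T$, the finite number $\sup_{t\le-T}e^{-\omega t}\|z(t)\|_{\ell^\infty}$ is at most a fixed fraction of itself, so $z=0$. The difference of the $v$-components is then independent of $n$ and lies in $\ell^2$, so it vanishes too. In particular, the solution (3.4) does not depend on $\omega$. ∎

### 3.2. A linear equation for the defect

From now on $\omega$ and $T$ are fixed, and $t\le-T$. Put
$$Y_n:=w_n+\sum_{j=1}^NY^j_n=\int_{-\infty}^t(t-s)F(r_n(s))\,ds.$$
Then $\Delta Y=r$, so $Y$ satisfies the equation and the sign conditions of Lemma 2.1. We subtract only the right-moving waves:
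$$W:=Y-\sum_{j\le J}Y^j=w+\sum_{j>J}Y^j,\qquad \bar r:=\sum_{j\le J}r^j. \tag{3.5}$$
Since $\Delta W=r-\bar r$,
$$\ddot W_n=F(r_n)-\sum_{j\le J}F(r^j_n)=a_n\Delta W_n+S_n, \tag{3.6}$$
where
$$a_n:=\int_0^1F'\big(\bar r_n+s(r_n-\bar r_n)\big)\,ds,\qquad S_n:=F(\bar r_n)-\sum_{j\le J}F(r_n^j)\ge0.$$
We regard $a_n(t)$ and $S_n(t)$ as given coefficients. For some constant $A$,
$$\gamma\,\bar r_n^{\,p}\le a_n\le C(\hat r_n+|\Delta w_n|)^{p-1}\le A. \tag{3.7}$$
The lower bound holds because the argument of $F'$ is at least $\bar r_n/2$ when $0\le s\le\gamma\bar r_n$.

## 4. Propagation of a signal through the waves

Fix $\tau>0$ and $L\ge1$; constants may now depend on them. Let $h$ be a large real parameter, and define
$$\sigma:=\log\log h,\qquad I=[t_0,t_1]:=[-\tau h-\sigma,\,-\tau h+L\sigma],\qquad x_j:=-c_j\tau h. \tag{4.1}$$
During $I$, wave $j$ stays within $C\sigma$ of $x_j$.

Write $\mathcal Ig(t):=\int_{t_0}^t(t-s)g(s)\,ds$. For an integer $b$, let $\Delta_b$ be the operator $\Delta$ on sequences indexed by $n\le b$, with the entry $b+1$ set to zero. For $g$ bounded and continuous, the Volterra equation
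$$Z_n=g_n+\mathcal I(a_n\Delta_bZ_n),\qquad n\le b, \tag{4.2}$$
has a unique bounded solution on $I$. Iteration gives
$$\sup_n|Z_n(t)|\le G\sup_{n,\ t_0\le s\le t}|g_n(s)|,\qquad G:=\cosh(2\sqrt A\,|I|)\le e^{C\sigma}. \tag{4.3}$$

Assume that $b=O(h)$, and that $b<x_{J+1}$ if $J<N$. Call a site $k\in[x_1,b]$ *admissible* if $|k-x_j|\ge h/2$ for all $j$.

**Lemma 4.1.** *Let $k$ be admissible, and let $\Psi\in C^1(I)$ be nonnegative and nondecreasing. Let $Z$ solve (4.2) with $g_n=\delta_{nk}\Psi$. Define*
$$\Phi_k:=\Psi,\qquad \Phi_n:=\mathcal I(a_n\Phi_{n+1})\quad(n<k).$$
*Then $|Z_n|\le G\Psi$ for all $n\le b$. If $h$ is large, independently of $k$ and $\Psi$, then on $I$*
$$\tfrac12\Phi_n\le Z_n\le\tfrac32\Phi_n\quad(x_1-2h\le n\le k),\qquad \dot Z_n\ge\tfrac12\dot\Phi_n\ge0\quad(x_1-2h\le n<k).$$

*Proof.* The first assertion is (4.3). All the $\Phi_n$ are nonnegative and nondecreasing. We claim that there are numbers $\delta_n$ such that
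$$\Phi_n\le\delta_n\Phi_{n+1}\ \text{ on }I\quad(x_1-2h\le n<k),\qquad G\sum_n\delta_n\to0\quad\text{as }h\to\infty. \tag{4.4}$$
Let $d_n:=\min\{|n-c_jt|:1\le j\le N,\ t\in I\}$.

**Step 1. Sites with $d_n>\sigma$.** By (2.1), (3.3) and (3.7),
$$\sup_Ia_n\le C\exp(-\gamma p^{d_n})+C\exp(-\gamma p^{\gamma h}). \tag{4.5}$$
Take $\delta_n=|I|^2\sup_Ia_n$. The sum of these numbers is at most
$$C\sigma^2\big(\exp(-\gamma p^\sigma)+h\exp(-\gamma p^{\gamma h})\big)=o(1/G).$$

**Step 2. Sites with $d_n\le\sigma$.** There are $O(\sigma)$ such sites. Each lies within $C\sigma$ of some $x_j$. As $n<k$ and $k$ is admissible, $x_j\le k-h/2$. In particular $j\le J$, so $c_j>0$.

Let $\mathcal C_\lambda$ be the set of functions $g\ge0$ on $I$ for which $e^{-\lambda t}g(t)$ is nondecreasing. The identity
$$e^{-\lambda t}\mathcal Ig(t)=\int_0^{t-t_0}se^{-\lambda s}\big[e^{-\lambda(t-s)}g(t-s)\big]\,ds$$
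shows that $\mathcal I$ preserves $\mathcal C_\lambda$, and that $\mathcal Ig\le\lambda^{-2}g$ for $g\in\mathcal C_\lambda$ and $\lambda>0$. Consequently,
$$\Phi_{l+1}\in\mathcal C_\lambda\ \text{ and }\ \dot a_l/a_l\ge\mu\ \text{ on }I\quad\Longrightarrow\quad\Phi_l\in\mathcal C_{\lambda+\mu}. \tag{4.6}$$

Let $n_*:=\lfloor x_j+\sqrt h\rfloor<k$, and consider the sites $x_j-C\sigma\le l\le n_*$. On $I$ we have $r^j_l\ge\exp(-Cp^{2\sqrt h})$. By contrast, $\bar r_l-r^j_l$, $r_l-r^j_l$ and their time derivatives are $O(\exp(-\gamma p^{\gamma h}))$. The definition of $a_l$ therefore gives
$$\frac{\dot a_l}{a_l}=-(p-1)c_j\,\frac{R'}R(l-c_jt-y_j)+O(1).$$
For $l=n_*$, this is at least $\gamma p^{\sqrt h-C\sigma}$, by (2.2). For the other $l$, it is at least $-\exp(Cp^{C\sigma})$. Indeed, $-R'\ge0$ on $[0,\infty)$, and any negative argument has size $O(\sigma)$, so (2.1) applies.

Now $\Phi_{n_*+1}\in\mathcal C_0$, and $p^{C\sigma}$ is a power of $\log h$. Hence, for large $h$,
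$$\gamma p^{\sqrt h-C\sigma}-2\sqrt h\,\exp(Cp^{C\sigma})\ge\lambda:=p^{\sqrt h/2}.$$
By (4.6), $\Phi_l\in\mathcal C_\lambda$ for all the sites $l$ under consideration. Thus $\Phi_n\le A\,\mathcal I\Phi_{n+1}\le A\lambda^{-2}\Phi_{n+1}$, and we take $\delta_n=Ap^{-\sqrt h}$. This proves (4.4).

**Step 3. Comparison.** By (4.3) and (4.5),
$$|Z_k-\Phi_k|\le\varepsilon_k\Phi_k,\qquad \varepsilon_k:=4G|I|^2\sup_Ia_k=o(1).$$
Define $\varepsilon_n:=\varepsilon_{n+1}+6G\delta_n$ for $x_1-2h\le n<k$. By (4.4), all these numbers are at most $1/2$ for large $h$.

Suppose that $|Z_{n+1}-\Phi_{n+1}|\le\varepsilon_{n+1}\Phi_{n+1}$. The sequence $(Z_l)_{l\le n}$ solves (4.2) with $n$ in place of $b$, and with $g_l=\delta_{ln}\mathcal I(a_nZ_{n+1})$. So (4.3) yields
$$\sup_{l\le n}|Z_l|\le G\,\mathcal I(a_n|Z_{n+1}|)\le2G\Phi_n\le2G\delta_n\Phi_{n+1}.$$
It follows that $|\Delta Z_n-\Phi_{n+1}|\le\varepsilon_n\Phi_{n+1}$. Multiplying by $a_n$, we get $|\ddot Z_n-\ddot\Phi_n|\le\varepsilon_n\ddot\Phi_n$. Both functions have zero data at $t_0$, so
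$$|\dot Z_n-\dot\Phi_n|\le\varepsilon_n\dot\Phi_n,\qquad |Z_n-\Phi_n|\le\varepsilon_n\Phi_n.$$
Descending induction on $n$ finishes the proof. ∎

## 5. The sign of the defect

Call a quantity *negligible* if, for every $D>0$, its absolute value is at most $\exp(-Dp^h)$ for all large $h$, uniformly over the sites and times considered. We write $\mathcal N$ for a nonnegative negligible quantity. For example, $\exp(-\gamma p^{h+\gamma\sigma})$ is negligible, and multiplication by $e^{Ch}$ preserves this property.

We shall use the following consequence of (2.1), the first equality in (3.6), and $F\ge0$:
$$\ddot W_n(t)\ge-\mathcal N\qquad\text{if }\ |n-c_jt|\ge h+\gamma\sigma\ \text{ for all }j\le J. \tag{5.1}$$

Let $j_*$ be the smallest $j\le K$ such that $j=K$ or $\tau_{j+1}<\theta_j$. For $j<K$, the map $\tau\mapsto(c_{j+1}\tau+2)/c_j$ is an increasing contraction with fixed point $\theta_j$. Therefore $\tau_{j_*}=\theta_{j_*}$, and for $j<j_*$,
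$$\xi_j=\xi_{j+1}+2,\qquad \tau_j\le\tau_{j+1},\qquad \tau_j=\tau_{j+1}\ \Longrightarrow\ \tau_j=\theta_j. \tag{5.2}$$
Divide $\{1,\dots,j_*\}$ into *blocks*, the maximal intervals on which $\tau_j$ is constant. The signal crosses all the waves of a block in the same time window.

**Proposition 5.1.** *Let $i$ be the first index of a block, and let $L\ge1$. There is $C$ such that, for all large $h$, at time $t=-\tau_ih+L\sigma$,*
$$\min(W_n,\dot W_n)\ge-\mathcal N\qquad\text{for }\ |n+\xi_ih|\le h/2, \tag{5.3}$$
$$\min(W_n,\dot W_n)\ge\exp(-Cp^h)\qquad\text{for }\ n=\lfloor-\xi_ih\rfloor. \tag{5.4}$$

*Proof.* We use descending induction on the blocks. Let $\{i,\dots,i'\}$ be a block, and use the notation (4.1) with $\tau=\tau_i$.

**Step 1. Geometry.** There are three cases. In each of them we define an index $m\le J$.

- **(A)** $i'<j_*$. The signal was deposited by the block beginning at $i'+1$. Put $m=i'$.
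- **(B)** $i'=j_*<J$. The signal is created by two right-moving waves. Put $m=i'+1$.
- **(C)** $i'=j_*=J<N$. The signal is created by two opposite waves. Put $m=i'$.

Only case (A) uses the induction hypothesis.

For $j\le\min(m,K)=\min(m,N-1)$, we have $\theta_j\le\tau_j\le\tau$, by (5.2) and the definition of $j_*$. Hence
$$x_{j+1}-x_j=2h\tau/\theta_j\ge2h. \tag{5.5}$$
Equality holds for $i\le j<i'$, and also for $j=i'$ in cases (B) and (C). For $j<i$, the gap is at least $(2+\gamma)h$. Set
$$b_0:=x_m+h-\tfrac12c_J\sigma,\qquad b:=\lceil x_m+h+(c_1L+1)\sigma\rceil.$$
By (5.5), this $b$ satisfies the assumptions of Section 4, and all sites in $(b_0,b]$ are admissible. Moreover, for $j\le m$,
$$n-c_jt\ge h+\gamma\sigma\qquad\text{if } n>b_0,\ t\le t_0,\quad\text{or if } n=b+1,\ t\le t_1. \tag{5.6}$$

**Step 2. Initial and boundary values.** We claim that
$$|W_n(t_0)|+|\dot W_n(t_0)|\le\mathcal N\qquad(n\le b_0), \tag{5.7}$$
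$$\min(W_n(t_0),\dot W_n(t_0))\ge-\mathcal N\quad(b_0<n\le b),\qquad W_{b+1}\ge-\mathcal N\ \text{ on }I. \tag{5.8}$$

Let $n\le b_0$. For $j\le\min(m,K)$, we have $\phi_j(n,t_0)\ge|t_0|/\tau=h+\sigma/\tau$. For $m<j\le K$, (3.1) gives $\xi_j\le c_m\tau_m-1$, that is,
$$-\xi_jh\ge x_m+h+c_m(\tau-\tau_m)h. \tag{5.9}$$
So again $\phi_j(n,t_0)\ge h+\gamma\sigma$. If $J<N$, then
$$c_{J+1}t_0-n\ge x_{m+1}-n\ge h+\gamma\sigma. \tag{5.10}$$
This bounds $\phi_*$ from below. By (2.3), it also shows that $Y^j_n(t_0)$ and $\dot Y^j_n(t_0)$ are negligible for $j>J$. Now (5.7) follows from (3.3) and (3.5).

We turn to (5.8).

*If $m=J$*, we use $Y\ge0$ and $\dot Y\ge0$. The first formula in (3.5), together with (2.3) and (5.6), gives (5.8).

*In case (B) with $m<J$*, we have $j_*<K$, so $\theta_m\le\tau_m<\tau$. Thus (5.9) and (5.10) have a margin of order $h$, and the proof of (5.7) applies to all $n\le b+1$. During $I$, the site $b+1$ stays at distance at least $(1+\gamma)h$ from the waves $j>m$. By (5.6) and (5.1), $\ddot W_{b+1}\ge-\mathcal N$ on $I$, and (5.8) follows.

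*In case (A)*, (5.2) gives $-\xi_{m+1}h=x_m+h$, and $\tau_{m+1}>\tau$. Choose $L'\ge1$ with $c_{m+1}L'\ge c_1L+2$. Apply the induction hypothesis at the time $t':=-\tau_{m+1}h+L'\sigma<t_0$. Its range of sites contains $(b_0,b+1]$. For $t\ge t'$,
$$c_{m+1}t-(b+1)\ge h+\sigma-2.$$
In view of (5.6), we may integrate (5.1) over $[t',t_0]$ for $b_0<n\le b$, and over $[t',t_1]$ for $n=b+1$. These intervals have length $O(h)$. We obtain (5.8), and also
$$W_k(t_0)\ge\exp(-Cp^h)\qquad\text{for }k=\lfloor x_{i'}+h\rfloor. \tag{5.11}$$

**Step 3. Decomposition into positive signals.** Let $\mathcal S$ be the set of admissible sites $k\ge x_i$.

We first check that $S_n$ is negligible on $I$ when $n\le b$ and $n\notin\mathcal S$. Fix a small $\epsilon>0$. By (2.1) and (2.4), $S_n$ is negligible unless $n$ is within $(1+\epsilon)h$ of two consecutive points $x_j$ and $x_{j+1}$. The case $j<i$ is excluded by Step 1. The case $j>m$ is excluded because then $x_{j+1}\ge x_m+(2+\gamma)h$, while $n\le b$. If $i\le j\le m$, then (5.5) places $n$ between $x_j$ and $x_{j+1}$, at distance at least $(1-\epsilon)h$ from both, so $n\in\mathcal S$.

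For $k\in\mathcal S$, define the nonnegative, nondecreasing function
$$\Psi^k(t):=W_k(t_0)_++(t-t_0)\dot W_k(t_0)_++\mathcal I\big(S_k+\delta_{kb}\,a_b(W_{b+1})_+\big)(t).$$
Let $Z^k$ and $\Phi^k$ be given by Lemma 4.1. By (3.6), $(W_n)_{n\le b}$ solves (4.2) with
$$g_n=W_n(t_0)+(t-t_0)\dot W_n(t_0)+\mathcal I(S_n+\delta_{nb}\,a_bW_{b+1}).$$
By Step 2 and the preceding paragraph, $g_n-\sum_{k\in\mathcal S}\delta_{nk}\Psi^k$ and its time derivative are negligible. Using (4.3) and then differentiating (4.2), we find
$$\Big|W_n-\sum_{k\in\mathcal S}Z^k_n\Big|+\Big|\dot W_n-\sum_{k\in\mathcal S}\dot Z^k_n\Big|\le\mathcal N\qquad(n\le b,\ t\in I). \tag{5.12}$$
Since $-\xi_ih=x_i-h$, the sites in (5.3) lie in $[x_1-2h,x_i)$, to the left of $\mathcal S$. For these sites Lemma 4.1 gives, on $I$,
$$W_n\ge\tfrac12\sum_{k\in\mathcal S}\Phi^k_n-\mathcal N,\qquad \dot W_n\ge\tfrac12\sum_{k\in\mathcal S}\dot\Phi^k_n-\mathcal N. \tag{5.13}$$
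All terms in the sums are nonnegative, so (5.3) is proved.

**Step 4. One of the signals is not negligible.** We claim that there are $k\in\mathcal S$ and a site $k'$, with $x_i\le k'\le\min(k,\,x_{i'}+h+C)$, such that
$$\Phi^k_{k'}(-\tau h)\ge\exp(-Cp^h). \tag{5.14}$$

In case (A), take $k=k'=\lfloor x_{i'}+h\rfloor$ and use (5.11).

In case (B), make the same choice. This site is within $h+1$ of both $x_{i'}$ and $x_{i'+1}$. By (2.1) and (2.4), $S_k\ge\exp(-Cp^h)$ on $[-\tau h-1,-\tau h]$, which implies (5.14).

In case (C), $x_{J+1}=x_J+2h$. At time $-\tau h-1$, at the site $\lfloor x_{J+1}\rfloor$, we have $Y\ge Y^{J+1}-|w|\ge\gamma$. Let $l:=\lfloor x_J+h+B\rfloor$, where $B\ge1$ is a constant. For large $h$ we have $l\le b$, and Lemma 2.1 and (2.3) give
$$W_l(-\tau h)\ge\exp(-Cp^h)-C\exp(-\gamma p^{h+B}),$$
with $C$ and $\gamma$ independent of $B$. Fix $B$ so large that the first term dominates. Since $\mathcal S$ has $O(h)$ elements, (5.12) shows that $|Z^k_l(-\tau h)|\ge\exp(-Cp^h)$ for some $k\in\mathcal S$. If $k\ge l$, then $\Phi^k_l\ge\frac23|Z^k_l|$, and we take $k'=l$. If $k<l$, then $\Phi^k_k\ge|Z^k_l|/G$, and we take $k'=k$.

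**Step 5. Conclusion.** Let $n=\lfloor x_i-h\rfloor$. The gaps inside the block are exactly $2h$. So every site $l\in[n,k')$ satisfies
$$\rho_l:=\min_{i\le j\le i'}|l-x_j|\le h+C,$$
and summing geometric series gives $\sum_lp^{\rho_l}\le Cp^h$. By (2.1) and (3.7), $a_l\ge\exp(-Cp^{\rho_l})$ on $[-\tau h,-\tau h+1]$. Restrict the iterated integrals defining $\Phi^k_n$ to this interval. Since $k'-n=O(h)$, we obtain from (5.14)
$$\min(\Phi^k_n,\dot\Phi^k_n)(-\tau h+1)\ge\frac{\Phi^k_{k'}(-\tau h)}{(2(k'-n))!}\prod_{n\le l<k'}\exp(-Cp^{\rho_l})\ge\exp(-Cp^h).$$
Both $\Phi^k_n$ and $\dot\Phi^k_n$ are nondecreasing, so the bound persists until $t_1$. Together with (5.13), this proves (5.4). ∎

## 6. Proof of the main theorems

### 6.1. Proof of Theorem 1.4

Summing (3.4) and using (3.5), we have for $t\le-T$
$$P_n=\sum_{k<n}\hat v_k-\dot w_n=\sum_{k<n}\hat v_k+\sum_{j>J}\dot Y^j_n-\dot W_n. \tag{6.1}$$
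Let $n$ be very negative and put $h=\kappa|n|$, so that $n=-\xi_1h$. At the time $t_1=-\tau_1h+\sigma\le-T$, the site $n$ lies at least $h+c_1\sigma$ to the left of every point $c_jt_1$. By (2.1) and (2.3), the two sums in the last member of (6.1) are negligible. Proposition 5.1, with $i=1$ and $L=1$, then gives
$$P_n(t_1)\le-\exp(-Cp^h).$$
By (1.3), the same bound holds at all later times. This is (1.7).

For the upper bound, note that $\phi(n,t)\ge\kappa|n|$ for $n<0$, because $\xi_j\le\xi_1$ and $\phi_*\ge|n|$. The estimate of $|P_n(-T)|$ follows from the first equality in (6.1), together with (2.1) and (3.3). ∎

### 6.2. Proof of Theorem 1.2

If $N=1$ or $M=1$, then $u$ is a solitary wave, by the uniqueness in Theorem 1.1 and time reversal. In that case $N=M=1$.

Suppose that $N,M\ge2$. After a reflection we may assume $c_1>0$. By Theorem 1.4 and (1.3), for all sufficiently negative $n$,
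$$P_n(t)\le P_n(0)<0\qquad(t\ge0). \tag{6.2}$$
The reversed solution $\tilde u(t)=(r,-v)(-t)$ is an incoming $M$-soliton.

If $\tilde u$ has a positive speed, Theorem 1.4 applies to it. It gives $-P_n(0)<0$ for all sufficiently negative $n$, contradicting (6.2).

Otherwise, all outgoing waves of $u$ move to the right. The convergence in $\ell^1$ from Theorem 1.1 then implies $P_n(t)\to0$ as $t\to+\infty$, which also contradicts (6.2). ∎

### 6.3. Proof of Theorem 1.3

We use the almost monotonicity of a localized energy, a technique of Martel and Merle (see [9]) that Mizumachi [13] adapted to lattices.

Assume that $\sum_{n\le\beta t}e_n(t)\to0$ as $t\to+\infty$. Let $\chi(x)=(1+e^x)^{-1}$. For $y\in\mathbb R$, denote by $\chi_n$ and $\chi_n'$ the values of $\chi$ and $\chi'$ at $n-\beta t/2-y$, and put
$$\mathcal E_y(t):=\sum_n\chi_n\,e_n(t).$$
Our assumption implies that $\mathcal E_y(t)\to0$ as $t\to+\infty$, for each $y$. Since $\dot e_n=F(r_n)v_{n-1}-F(r_{n+1})v_n$,
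$$\dot{\mathcal E}_y=\frac\beta2\sum_n|\chi_n'|\,e_n+\sum_n(\chi_{n+1}-\chi_n)F(r_{n+1})v_n.$$
We have $|\chi_{n+1}-\chi_n|\le C\min(|\chi'_n|,|\chi'_{n+1}|)$ and
$$|F(r_{n+1})v_n|\le C(e_n+e_{n+1})^{1+\frac{p-1}{2(p+1)}}.$$
For large $t$, independently of $y$, the terms of the second sum with $n+1\le\beta t$ are therefore absorbed by the first sum. The remaining terms contribute at most $Ce^{y-\beta t/2}$ in absolute value, because $|\chi'(x)|\le e^{-x}$ and the energy is bounded. Hence $\dot{\mathcal E}_y\ge-Ce^{y-\beta t/2}$.

Integrating over $[t,\infty)$ gives $\mathcal E_y(t)\le Ce^{y-\beta t/2}$ for all large $t$ and all $y$. The choice $y=n-\beta t/2$ yields
$$e_n(t)\le Ce^{n-\beta t}\qquad\text{for all }n.$$
Thus $P_n(t)\to0$ as $t\to+\infty$, for every $n$. This contradicts (1.7). ∎
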